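\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{\mathsf{Cost}}
\newcommand{\opt}{\mathsf{OPT}}

\begin{document}

\title{A Short Proof of the Hardness of Approximation of Euclidean $k$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Euclidean $k$-means asks for $k$ centers that minimize the total
  squared distance from a given point set. Awasthi, Charikar,
  Krishnaswamy and Sinop proved that, for some constant $\epsilon>0$,
  approximating this objective within $1+\epsilon$ is NP-hard. Their
  proof, and its simplification by Lee, Schmidt and Wright, pass through
  vertex cover on triangle-free graphs and a structural lemma that
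  classifies the clusters of low cost.

  We give a proof that needs neither. The data points are the incidence
  vectors of the vertices of a bounded-degree graph. A one-line
  inequality shows that each vertex clustered with a non-neighbor adds a
  constant to the cost, so a cheap clustering is nearly a partition into
  cliques. A small gadget encodes 3SAT as such a partition problem. The
  reduction is deterministic, and the only result it assumes is the PCP
  theorem for formulas with a bounded number of occurrences per variable.
\end{abstract}

\section{Introduction}

An instance of Euclidean $k$-means consists of an integer $k$ and a
finite set $X\subset\R^d$. Its value is
\[
  \opt_k(X)=\min_{c_1,\dots,c_k\in\R^d}\ \sum_{x\in X}\min_i\|x-c_i\|^2 .
\]
For every fixed $k$ there is a polynomial-time approximation
scheme~\cite{KSS10}. Awasthi, Charikar, Krishnaswamy and
Sinop~\cite{ACKS15} showed that no such scheme exists when $k$ and $d$
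are part of the input, unless $\mathrm{P}=\mathrm{NP}$. The purpose of
this paper is to give a simpler proof of their theorem.

\begin{theorem}[\cite{ACKS15}]\label{thm:main}
  For some constant $\epsilon>0$, approximating Euclidean $k$-means
  within a factor $1+\epsilon$ is NP-hard.
\end{theorem}

We go through the clique partition problem. For a graph $H$, let
$\theta(H)$ be the least number of cliques into which its vertex set can
be partitioned. Hardness of approximating $\theta$ in bounded degree is
known~\cite{CFFMPR08}. The form we need follows from 3SAT in a few lines,
so we prove it as well.

\begin{theorem}\label{thm:clique}
  There is a constant $\eta>0$ for which the following is NP-hard. Given
  an integer $k$ and a graph $H$ with $N$ vertices and maximum degree at
  most $15$, distinguish the case that $H$ has a partition into $k$
  nonempty cliques from the case that $\theta(H)\ge k+\eta N$.
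\end{theorem}

\section{Main Technical Contribution}

The simplest earlier proof we know is that of Lee, Schmidt and
Wright~\cite{LSW17}. It starts from the hardness of vertex cover on
$4$-regular graphs, subdivides edges to destroy all triangles, and maps
each edge to a point as in~\cite{ACKS15}. It then invokes the structural
lemma of~\cite{ACKS15}: a cluster of nearly minimum cost is a star or a
triangle, and in any cluster two vertices cover all but a controlled
number of edges. That lemma is proved by majorizing degree sequences and
examining the small cases that remain. A final two-case count assembles a
vertex cover.

In Section~\ref{sec:kmeans} we charge the cost to individual points, and
so never have to determine the shape of a cluster. Suppose that a vertex
of degree at most $\Delta$ has $s\ge1$ non-neighbors in its cluster $C$.
It then pays a surcharge of $s/|C|$, and
\[
  |C|\ \le\ 1+\Delta+s\ \le\ (\Delta+2)\,s .
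\]
Thus every surcharge is at least $1/(\Delta+2)$, and the vertices of a
cluster that pay none form a clique. This takes the place of both the
structural lemma and the final count.

The argument applies to every graph of bounded degree, so there are no
triangles to remove. In Section~\ref{sec:clique} we can therefore build
the graph directly from a formula, without passing through vertex cover.

\section{Related Work}

Besides Theorem~\ref{thm:main}, Awasthi et al.~\cite{ACKS15} prove
$1.36$-hardness of vertex cover on triangle-free graphs, which is an
ingredient of their proof. We neither use nor reprove it. Lee et
al.~\cite{LSW17} obtain the explicit factor $1.0013$ for $k$-means, and
their route is still cited as the standard one~\cite{KM26}. Stronger
hardness assumptions or heavier machinery give larger factors.
Cohen-Addad and Karthik~\cite{CK19} derive $1.07$ from the Unique Games
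Conjecture, and Cohen-Addad, Karthik and Lee~\cite{CKL22} prove $1.06$
under randomized reductions using multilayered PCPs. On the algorithmic
side, Anand et al.~\cite{Anand26} achieve $3+\ln2+\epsilon$.

Our embedding is closest to one of Aman, Karthik and
Punna~\cite{AKP24}. They map the vertices of a regular graph to
\emph{signed} incidence vectors, so that the cheapest clusters are
independent sets, and deduce exact NP-hardness from graph coloring. Our
Claim~\ref{cl:cost} is the unsigned analogue of their cost formula.
Dropping the signs makes the cheapest clusters cliques. These have
bounded size, which is what produces a gap. The underlying
correspondence between $k$-means and partitioning a graph into dense
parts is well known from kernel clustering~\cite{DGK07}, and Bazgan,
Casel and Cazals~\cite{BCC21} note that partitions into cliques are
optimal for that objective among partitions with the same number of
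parts.

The graph in Section~\ref{sec:clique} is a sparse, complemented variant
of Karp's reduction from 3SAT to chromatic number~\cite{Karp72}. Cerioli
et al.~\cite{CFFMPR08} show that clique partition is hard to approximate
even on cubic graphs. Partitions into triples or triangles have been used
in lower bounds for stable instances of discrete $k$-means~\cite{FKS19}
and for metric min-sum clustering~\cite{KLRSZ26}. What we add to these
ingredients is the per-point charging argument and the short route to
Theorem~\ref{thm:main} that it allows.

\section{Our Hardness Reduction: From Clique Partition to Euclidean
  $k$-means}\label{sec:kmeans}

\begin{theorem}\label{thm:redux}
  Fix $\Delta\ge2$. Given a graph $H$ with $N$ vertices and maximum
  degree at most $\Delta$, one can construct in polynomial time a set $X$
  of $N$ points with $0/1$ coordinates such that, for every $k\ge1$:
  \begin{enumerate}
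  \item[(i)] if $H$ has a partition into $k$ nonempty cliques, then
    $\opt_k(X)\le(\Delta-1)(N-k)$;
  \item[(ii)] in all cases,
    $\displaystyle\opt_k(X)\ge(\Delta-1)(N-k)+\frac{\theta(H)-k}{\Delta+2}$.
  \end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows at once. Apply Theorem~\ref{thm:redux}
with $\Delta=15$ to an instance from Theorem~\ref{thm:clique}, and put
$L=14(N-k)<14N$. In the first case $\opt_k(X)\le L$. In the second case
$\opt_k(X)\ge L+\eta N/17>(1+\eta/238)L$. So we may take
$\epsilon=\eta/238$.

\subsection{Proof of Theorem~\ref{thm:redux}}

\noindent\textbf{Construction of the $k$-means instance.}
Create one coordinate for each edge of $H$, and $\Delta-\deg(v)$ private
coordinates for each vertex $v$. Let $x_v$ be $1$ on the edges at $v$ and
on the private coordinates of $v$, and $0$ elsewhere. Let
$X=\{x_v:v\in V(H)\}$. Each point has exactly $\Delta$ ones. Two points
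share a single one if their vertices are adjacent, and none otherwise.
Hence for $u\ne v$,
\begin{equation}\label{eq:dist}
  \tfrac12\|x_u-x_v\|^2=
  \begin{cases}
    \Delta-1 & \text{if $u$ and $v$ are adjacent,}\\
    \Delta   & \text{otherwise.}
  \end{cases}
\end{equation}

A \emph{clustering} is a partition of $V(H)$ into nonempty clusters. Its
cost is the sum over its clusters $C$ of
$\cost(C)=\min_c\sum_{u\in C}\|x_u-c\|^2$. Thus $\opt_k(X)$ is the least
cost of a clustering with at most $k$ clusters. We use the standard
identity
\begin{equation}\label{eq:pairs}
  \cost(C)=\frac1{|C|}\sum_{u\in C}\sum_{v\in C}\tfrac12\|x_u-x_v\|^2 .
\end{equation}
(If $\mu$ is the centroid, then
$\sum_u\|x_u-c\|^2=\sum_u\|x_u-\mu\|^2+|C|\,\|c-\mu\|^2$. So $\mu$ is the
best center, and averaging over $c=x_v$, $v\in C$,
gives~\eqref{eq:pairs}.)

Given a clustering, let $C(u)$ be the cluster containing $u$, and let
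$s(u)$ be the number of vertices in $C(u)\setminus\{u\}$ that are not
adjacent to $u$.

\begin{claim}\label{cl:cost}
  A clustering with $j$ clusters has cost
  $\displaystyle(\Delta-1)(N-j)+\sum_{u\in V(H)}\frac{s(u)}{|C(u)|}$.
\end{claim}

\begin{proof}
  By~\eqref{eq:dist}, the inner sum in~\eqref{eq:pairs} equals
  $(\Delta-1)(|C|-1)+s(u)$. Therefore
  $\cost(C)=(\Delta-1)(|C|-1)+\sum_{u\in C}s(u)/|C|$. Now sum over the
  clusters.
\end{proof}

\subsection{Completeness}

Use the $k$ cliques as clusters. Then $s(u)=0$ for every $u$, and
Claim~\ref{cl:cost} gives~(i).

\subsection{Soundness}

Take any clustering with at most $k$ clusters. Call a vertex $u$
\emph{bad} if $s(u)\ge1$, and let $b$ be the number of bad vertices. The
cluster of a bad vertex $u$ consists of $u$, at most $\Delta$ neighbors
and $s(u)$ non-neighbors, so
\[
  |C(u)|\le1+\Delta+s(u)\le(\Delta+2)\,s(u).
\]
By Claim~\ref{cl:cost}, the cost is at least
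$(\Delta-1)(N-k)+b/(\Delta+2)$.

Now move each bad vertex into a part of its own. The vertices left in any
one cluster are pairwise adjacent, so we obtain a partition into at most
$k+b$ cliques. Hence $b\ge\theta(H)-k$, which gives~(ii). \qed

\begin{note}
  By~\eqref{eq:pairs}, the cost of a clustering is a nonnegative
  combination of squared distances between data points. So, as
  in~\cite{ACKS15}, a Johnson--Lindenstrauss projection~\cite{DG03}
  reduces the dimension to $O(\log N)$ while keeping a constant gap.
  Theorem~\ref{thm:main} does not require this step.
\end{note}

\section{Hardness of Clique Partition on Bounded-Degree
  Graphs}\label{sec:clique}

We prove Theorem~\ref{thm:clique} from the following standard form of the
PCP theorem.

\begin{theorem}[{\cite[Proposition~2.1.2]{Feige98}}]\label{thm:pcp}
  There is a constant $\gamma>0$ for which the following is NP-hard.
  Given a 3CNF formula in which each clause has three distinct variables
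  and each variable occurs in exactly five clauses, distinguish the case
  that it is satisfiable from the case that every assignment violates at
  least a $\gamma$ fraction of the clauses.
\end{theorem}

Let $\varphi$ be such a formula, with $n$ variables and $m=5n/3$ clauses.
The graph $H$ has a vertex for each of the $2n$ literals, a vertex for
each clause, and a vertex for each variable, called its \emph{switch}.
Join
\begin{itemize}
\item each switch to the two literals of its variable,
\item each clause to its three literals, and
\item any two clauses that contain a common literal.
\end{itemize}
A switch has degree $2$, a literal has degree at most $6$, and a clause
has degree at most $3+3\cdot4=15$. No two literals are adjacent. The role
of a switch is to occupy the false literal of its variable, so that no
clause can use that literal.

\begin{lemma}\label{lem:yes}
  If $\varphi$ is satisfiable, then $H$ has a partition into $2n$
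  nonempty cliques.
\end{lemma}

\begin{proof}
  Fix a satisfying assignment and start one part for each literal. Put
  each switch with the false literal of its variable, and each clause
  with one of its true literals. Every part is a clique.
\end{proof}

\begin{lemma}\label{lem:no}
  If $H$ has a partition into $2n+t$ cliques, then some assignment
  violates at most $80t$ clauses.
\end{lemma}

\begin{proof}
  The $2n$ literals lie in different cliques. Call the vertices of the
  other $t$ cliques \emph{stray}. A clique has at most $16$ vertices, so
  at most $16t$ vertices are stray. A switch that is not stray shares its
  clique with exactly one of its two literals; make that literal false.
  Set the remaining variables arbitrarily.

  Consider a clause $c$ such that neither $c$ nor any of the switches of
  its three variables is stray. Then $c$ shares a clique with one of its
  literals, say $\ell$. The switch of the variable of $\ell$ is not
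  adjacent to $c$, so it must lie in the clique of $\neg\ell$. Hence
  $\ell$ is true and $c$ is satisfied. Each stray vertex excludes at most
  five clauses from this argument, so at most $80t$ clauses are violated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
  Take $k=2n$, and note that $N=3n+m\le3m$. If $\varphi$ is satisfiable,
  Lemma~\ref{lem:yes} gives a partition into $k$ cliques. If every
  assignment violates at least $\gamma m$ clauses, Lemma~\ref{lem:no}
  gives $\theta(H)\ge k+\gamma m/80\ge k+\gamma N/240$. So
  $\eta=\gamma/240$ works.
\end{proof}

\section{Conclusions}

The hardness of approximating Euclidean $k$-means follows from the PCP
theorem by a small gadget and one counting inequality. We have made no
attempt to optimize the resulting constant. The Appendix shows that
counting non-neighbors also shortens the analysis of the original vertex
cover reduction, and gives an explicit factor slightly better than that
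of~\cite{LSW17}. It would be interesting to reach the larger factors
of~\cite{CK19,CKL22} by a comparably short argument.

\appendix

\section{Appendix}

This appendix is not needed for Theorem~\ref{thm:main}. It treats the
point set of~\cite{ACKS15}, in which an edge $uv$ becomes the sum
$\mathbf e_u+\mathbf e_v$ of two standard basis vectors. Write $\tau$ for
the minimum size of a vertex cover.

\begin{theorem}\label{thm:vc}
  Let $G$ be a triangle-free graph with $m$ edges, let $1\le k\le m$, and
  let $X=\{\mathbf e_u+\mathbf e_v:uv\in E(G)\}$. Then
  $\opt_k(X)\ge m-k+(\tau(G)-k)/2$. If $\tau(G)\le k$, then
  $\opt_k(X)\le m-k$.
\end{theorem}

\begin{proof}
  Let $F$ be a nonempty set of edges. For $e\in F$, let $s(e)$ count the
  edges of $F$ disjoint from $e$, and let $\delta$ be the average of
  $s(e)$ over $F$. Half the squared distance between two points is $1$ if
  their edges meet and $2$ otherwise, so~\eqref{eq:pairs} gives
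  $\cost(F)=|F|-1+\delta$. If $\tau(G)\le k$, we can partition $E(G)$
  into exactly $k$ nonempty stars. Each has $\delta=0$, which proves the
  upper bound.

  For the lower bound we show that $\tau(F)\le1+2\delta$. This is clear
  for a star, so suppose $F$ is not one. Then at most one edge has
  $s(e)=0$. Indeed, two such edges would meet, say as $uv$ and $uw$, and
  an edge avoiding $u$ would have to be $vw$, closing a triangle. Since
  $|F|\ge2$, we get $\delta\ge1/2$. Choose $e$ with
  $s(e)\le\lfloor\delta\rfloor$. Both endpoints of $e$, together with one
  endpoint of each edge disjoint from $e$, cover $F$. Thus
  $\tau(F)\le2+\lfloor\delta\rfloor\le1+2\delta$.

  It follows that $\cost(F)\ge|F|-1+(\tau(F)-1)/2$. Sum this over the at
  most $k$ clusters and use $\sum_F\tau(F)\ge\tau(G)$.
\end{proof}

Building on~\cite{CC06}, Lee et al.~\cite{LSW17} show that for
triangle-free graphs with $m$ edges it is NP-hard to distinguish
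$\tau\le k$ from $\tau\ge k+(m-k)/(10\mu+28)$, where $\mu\le21.7$ is a
constant. On these graphs Theorem~\ref{thm:vc} gives a gap of at least
$1+1/490$. Hence Euclidean $k$-means is NP-hard to approximate within
$1.002$.

\end{document}
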